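\documentclass{amsart}
\usepackage{amssymb,mathtools}
\newcommand{\del}{\partial}
\newcommand{\lap}{\Delta}
\newcommand{\grad}{\nabla}
\newcommand{\dv}{\nabla\cdot}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bn}{\mathbf n}
\newcommand{\bt}{\mathbf t}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Blow-up and energy growth for extended Navier-Stokes]{Critical divergence, blow-up and energy growth for extended Navier-Stokes systems}
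\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pressure Poisson methods extend the Navier-Stokes equations to velocity fields with nonzero divergence. We study large solutions of two such extensions with no-slip walls. For the planar pressure equation $\lap p=2\det\grad u$, with the divergence constant on the wall, we find a sharp threshold. At viscosity $\nu$, solutions in any smooth bounded domain are global if $\norm{\dv u_0}_{L^1}\leq16\pi\nu$, however large the vorticity is. Above this value, unforced solutions in a disk can blow up in finite time, for any amount of divergence damping. In 3D, blow-up occurs at arbitrarily small energy. For the extension studied by Iyer, Pego and Zarnescu, we show that no self-contained $L^2$ energy estimate holds in 3D. In a periodic annular cylinder, and with an arbitrarily small force, a divergence of size $M$ can multiply the energy by $e^{cM}$. The order of this exponent is optimal.
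\end{abstract}
\maketitle

\section{Introduction}

Many numerical methods for incompressible flow discard the constraint $\dv u=0$ and compute the pressure from a Poisson equation. This equation can be written in several ways, all equivalent when $\dv u=0$. A computed velocity is not exactly divergence free, however, and off the constraint each choice defines a different dynamical system. One would like to know how large a divergence such a system tolerates, and what becomes of the energy inequality.

We consider two of these systems. Both consist of
\begin{equation}\label{eqnMom}
\del_tu+u\cdot\grad u+\grad p-\lap u=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\del\Omega,
\end{equation}
and a rule for the pressure. The viscosity has been scaled to $1$. In the \emph{projected system} the rule is
\begin{equation}\label{eqnProj}
\grad p=(I-P)(\lap u-\grad\dv u-u\cdot\grad u+f),
\end{equation}
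where $P$ is the Leray projection. Then $\dv u$ solves the Neumann heat equation. Local well-posedness is due to Grubb and Solonnikov~\cite{GS}, and to Liu, Liu and Pego~\cite{LLP}. Iyer, Pego and Zarnescu~\cite{IPZ} proved global existence for small data, and in 2D for small divergence or strong divergence damping. They identified the absence of a self-contained $L^2$ estimate as the main obstacle to going further. Ignatova, Iyer, Kelliher, Pego and Zarnescu~\cite{IIKPZ} then obtained global solutions for large data, strong in 2D and weak in 3D. (See~\cite{GHIKW} for the whole plane.) Their energy bound contains a Gronwall factor which is exponential in a power of $\norm{\dv u_0}_{L^2}$.

In the second system, which we call the \emph{determinant system}, we take $f=0$ and
\begin{equation}\label{eqnDet}
\left\{
\begin{aligned}
\lap p&=(\dv u)^2-\del_iu_j\,\del_ju_i+\alpha\dv u&&\text{in }\Omega,\\
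\dv u&=c(t)&&\text{on }\del\Omega.
\end{aligned}\right.
\end{equation}
In 2D the quadratic terms equal $2\det\grad u$, a form common in finite difference work (see for instance~\cite{JL}). The damping term, with $\alpha\geq0$, and the use of a boundary condition on the divergence are as in Henshaw~\cite{Henshaw}. The usual condition is $\dv u=0$ on $\del\Omega$. Off the constraint this is one condition too many, since no-slip already forces $\int_\Omega\dv u=0$. We therefore leave the constant $c(t)$ free. If $\dv u_0=0$, then $c=0$ and we recover the Navier-Stokes equations.

The results of~\cite{IPZ,IIKPZ} leave two questions. Is 2D global existence a general feature of pressure Poisson formulations? And does the Gronwall factor reflect real growth, or only the method of proof? In this paper we answer the first negatively, with a sharp threshold for~\eqref{eqnDet}. We answer the second by constructing 3D solutions of the projected system whose energy does grow exponentially.

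For the first question, the starting point is that~\eqref{eqnDet} makes $\rho=-\dv u$ satisfy
\begin{equation}\label{eqnKS}
\del_t\rho+\dv(u\rho)+\alpha\rho=\lap\rho .
\end{equation}
When $u$ is a gradient this is the Keller-Segel model of chemotaxis, whose solutions can collapse~\cite{JaL,Nagai}. Here $u$ also has an arbitrarily large solenoidal part, with no a priori energy bound. We use symmetrization, which does not see that part. It was applied to chemotaxis by D\'iaz, Nagai and Rakotoson~\cite{DNR}. The velocity is then controlled by the divergence lifting of~\cite{IIKPZ}.

For the second question we use short waves that feed on a swirling flow through centrifugal instability~\cite{LS}. Sheared pulses of such waves can produce any Reynolds stress in a certain cone at the cost of a negligible force. This idea, the cone condition and the pattern of successive corrections come from OpenAI's construction of forced Navier-Stokes blow-up~\cite{OpenAI}; see also Lei and Ren~\cite{LR}. We prove the version we need in full. The new ingredient is a mean flow in which the waves and a source of divergence together produce exponential growth.

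Our results have the following limits. Blow-up is proved only in a disk or ball, and only for the determinant system. The energy growth is proved in a periodic cylinder, and its force is arbitrarily small but need not vanish. We do not settle 3D global regularity for the unforced projected system, which contains the Navier-Stokes problem.

\section{Main results}

\subsection{Global existence up to a critical divergence.}
Let $\Omega\subset\R^d$, $d=2,3$, be a smooth, bounded, connected domain, and set
$$X=\{g\in H^1(\Omega)\mid g\text{ is constant on }\del\Omega\}.$$
A \emph{strong solution} of the determinant system on $[0,T]$ is one for which $u$ and $\dv u$ both belong to $L^2(0,T;H^2)\cap H^1(0,T;L^2)$.

\begin{proposition}[Local existence]\label{ppnLocal}
Let $\alpha\geq0$, and let $u_0\in H^1_0$ with $\dv u_0\in X$. The determinant system has a unique strong solution on a maximal interval $[0,T_*)$. It is smooth on $\bar\Omega\times(0,T_*)$. If $T_*<\infty$, then $\norm{u(t)}_{H^1}+\norm{\dv u(t)}_{H^1}\to\infty$ as $t\to T_*$.
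\end{proposition}

This is proved in Section~\ref{sxnLocal}. Our first theorem restricts only the $L^1$ norm of the divergence, by a constant that does not depend on the domain or the vorticity.

\begin{theorem}[Global existence in 2D]\label{thmGlobal}
In Proposition~\ref{ppnLocal}, let $d=2$ and
\begin{equation}\label{eqnCritical}
\norm{\dv u_0}_{L^1(\Omega)}\leq16\pi .
\end{equation}
Then $T_*=\infty$, and $\dv u$ is bounded on $\Omega\times[1,\infty)$.
\end{theorem}

The proof occupies Section~\ref{sxnGlobal}.

\subsection{Finite time blow-up.}
The constant in~\eqref{eqnCritical} cannot be increased.

\begin{theorem}[Blow-up]\label{thmBlowup}
Let $\Omega\subset\R^d$ be a ball centered at $0$, and let $\alpha\geq0$. Let $M>8\pi$ if $d=2$, and $M>0$ if $d=3$. There is $u_*\in C_c^\infty(\R^d,\R^d)$, with $\norm{\dv u_*}_{L^1}=2M$, such that for all large $\lambda$ the solution of the determinant system with $u_0(x)=\lambda u_*(\lambda x)$ has $T_*\leq C\lambda^{-2}$.
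\end{theorem}

We prove this in Section~\ref{sxnBlowup}. In 2D these data have $\norm{\dv u_0}_{L^1}=2M$, which may be any number above $16\pi$. In 3D both $\norm{u_0}_{L^2}$ and $\norm{\dv u_0}_{L^1}$ tend to zero as $\lambda\to\infty$. At viscosity $\nu$ the planar threshold is $16\pi\nu$. So the divergence error that is always tolerated shrinks like the inverse Reynolds number, and no fixed damping enlarges it.

\subsection{Energy growth for the projected system.}
In the projected system the divergence decays and cannot collapse. It can nevertheless do a great deal of work on the flow before it disappears.

\begin{theorem}[Exponential energy growth]\label{thmGrowth}
Let $\Omega=\{1<r<2\}\times\R/2\pi\mathbb Z$, in cylindrical coordinates $(r,\theta,z)$. There exist $h\in C_c^\infty(\Omega)$ and constants $t_1,c,M_0>0$ with the following property. For every $M\geq M_0$ and every integer $N\geq1$, the system \eqref{eqnMom}--\eqref{eqnProj} has a smooth solution on $\bar\Omega\times[0,t_1]$ with
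$$\dv u_0=Mh,\qquad\norm{u_0}_{L^2}\geq N,\qquad\norm{f}_{C^N(\bar\Omega\times[0,t_1])}\leq\frac1N,$$
such that
\begin{equation}\label{eqnGrowth}
\norm{u(t)}_{L^2}\geq c\,e^{Mt}\norm{u_0}_{L^2}\qquad\text{for }0\leq t\leq t_1 .
\end{equation}
\end{theorem}

Letting $N\to\infty$, we see that any estimate of the form
$$\norm{u(t_1)}_{L^2}\leq C_1(\dv u_0)\bigl(\norm{u_0}_{L^2}+\norm{f}_{C^k}\bigr)+C_2(\dv u_0)$$
must have $C_1(Mh)\geq ce^{Mt_1}$. No choice of an $L^2$-equivalent inner product can therefore restore the energy inequality.

The order of the exponent is optimal. The function $h$ is radial, so for any solution with $\dv u_0=Mh$ the gradient part $(I-P)u$ is radial, vanishes on $\del\Omega$, and is $O(M)$ in $C^1$. Testing~\eqref{eqnMom} with $Pu$ gives $\del_t\norm{Pu}_{L^2}\leq CM\norm{Pu}_{L^2}+\norm f_{L^2}$. Theorem~\ref{thmGrowth} is proved in Sections~\ref{sxnMean} and~\ref{sxnWaves}.

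\section{Local existence and the mass of the divergence}\label{sxnLocal}

We first rewrite the determinant system in triangular form. Let $\mathcal A$ be the self-adjoint operator on $L^2(\Omega)$ defined by the form $\int\abs{\grad g}^2$ on $X$. Then $\mathcal A=-\lap$, with domain
$$D(\mathcal A)=\Bigl\{g\in X\cap H^2\Bigm|\int_{\del\Omega}\del_ng=0\Bigr\}.$$
Since $X$ is stable under truncation, $e^{-t\mathcal A}$ is a contraction on every $L^q$. For $g\in D(\mathcal A)$ and Lipschitz $\psi$, the boundary term in Green's formula vanishes, and so
\begin{equation}\label{eqnGreen}
-\int_\Omega\psi(g)\lap g=\int_\Omega\psi'(g)\abs{\grad g}^2 .
\end{equation}

As in~\cite{IIKPZ}, for mean zero $g$ let $Zg$ be the solution $z$ of the Stokes problem $-\lap z+\grad\pi=0$, $\dv z=g$, $z|_{\del\Omega}=0$. The classical estimates~\cite[Chapter IV]{Galdi} give
\begin{equation}\label{eqnLift}
\norm{Zg}_{W^{k+1,q}}\leq C\norm g_{W^{k,q}},\qquad k\geq0,\quad1<q<\infty .
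\end{equation}

\begin{proof}[Proof of Proposition~\ref{ppnLocal}]
Put $g=\dv u$ and $v=u-Zg$. Taking the divergence of~\eqref{eqnMom} shows that the Poisson equation in~\eqref{eqnDet} is equivalent to~\eqref{eqnKS}. Integrating~\eqref{eqnKS} over $\Omega$ gives $\int_{\del\Omega}\del_ng=0$. Since $P\lap Zg=0$, the determinant system is equivalent to
\begin{align}
\del_tg+\mathcal Ag+\alpha g&=-\dv(ug),\label{eqnG}\\
\del_tv-P\lap v&=-P(u\cdot\grad u+Z\del_tg),\label{eqnV}
\end{align}
with $v$ divergence free and zero on $\del\Omega$.

Both $\mathcal A$ and the Stokes operator are self-adjoint and nonnegative. Solving first for $g$ and then for $v$, we see that the linear part of \eqref{eqnG}--\eqref{eqnV} has maximal $L^2$ regularity. For $d\leq3$,
$$\norm{a\grad b}_{L^2}\leq C\norm a_{H^1}\norm b_{H^1}^{1/2}\norm b_{H^2}^{1/2}.$$
Thus the quadratic terms map strong solutions to $L^2(0,T;L^2)$ with norm $O(T^{1/4})$. The contraction principle gives a unique solution, for a time depending only on $\norm{u_0}_{H^1}+\norm{g_0}_{H^1}$. Smoothness for $t>0$ follows as usual by differentiating in time and using elliptic regularity.
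\end{proof}

Since $\rho=-\dv u$ has mean zero, its \emph{mass} $\int\rho_+$ equals $\frac12\norm{\dv u}_{L^1}$.

\begin{lemma}\label{lmaMass}
The mass is nonincreasing, and it is not equal to a positive constant on any time interval.
\end{lemma}
\begin{proof}
Let $\psi(\rho)=\min(\rho_+/\epsilon,1)$, and let $\Psi$ be its primitive vanishing at $0$. By~\eqref{eqnKS},
$$\del_t\Psi-\lap\Psi+\dv(u\Psi)=-\psi'\abs{\grad\rho}^2-\alpha\rho\psi+\rho(\rho\psi-\Psi).$$
Here $0\leq\rho\psi-\Psi\leq\epsilon$, and $\int\lap\Psi=0$ by~\eqref{eqnGreen}. Integrating and sending $\epsilon\to0$ proves monotonicity. If the mass is constant on an interval, then the first two terms on the right tend to $0$ in $L^1$ there. Hence $\rho_+$ solves $\del_t\rho_+-\lap\rho_++\dv(u\rho_+)=0$. If the mass is also positive, the strong maximum principle gives $\rho>0$ in $\Omega$. This contradicts $\int\rho=0$.
\end{proof}

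\section{Global existence up to the critical divergence}\label{sxnGlobal}

Theorem~\ref{thmGlobal} follows from two lemmas, one for the divergence and one for the velocity. In both $d=2$ and $0<t_0<T_*$.

\begin{lemma}\label{lmaBounded}
If $\int\rho_+(t_0)<8\pi$, then $\rho$ is bounded on $\Omega\times[t_0,T_*)$.
\end{lemma}

\begin{lemma}\label{lmaContinue}
If $\rho$ is bounded on $\Omega\times[t_0,T_*)$, then $T_*=\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmGlobal}]
By~\eqref{eqnCritical} and Lemma~\ref{lmaMass}, the mass is below $8\pi$ at every positive time. Now apply the two lemmas with $t_0<1$.
\end{proof}

\subsection{The bound on the divergence.}
\begin{proof}[Proof of Lemma~\ref{lmaBounded}]
Let $k>\norm{g(t_0)}_{L^\infty}$ and $G=(g-k)_+$. Then $\int G\,\dv(ug)=\int g(G^2/2+kG)\geq0$. Testing~\eqref{eqnG} with $G$ shows that $G\equiv0$. So $\rho$ is bounded below.

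For the upper bound, define
$$K(s,t)=\max_{\abs E=s}\int_E\rho(x,t)\,dx,\qquad B(s)=\frac{8\pi s}{s+b},\qquad0\leq s\leq s_0=\frac{\abs\Omega}2 .$$
The derivative $\del_sK$ is the decreasing rearrangement of $\rho$, which is continuous because $\Omega$ is connected. The barrier $B$ is strictly concave and satisfies
\begin{equation}\label{eqnBarrier}
4\pi sB''+BB'=0 .
\end{equation}
Let $m=\int\rho_+(t_0)<8\pi$. We have $K\leq m$ for $t\geq t_0$, and $K(s,t_0)\leq s\max\rho(t_0)$. So we can fix $b>0$ small enough that $K(\cdot,t_0)\leq B$ and $B(s_0)\geq m$. Fix $\Lambda>B'(0)$. We claim that for every $\eta>0$,
\begin{equation}\label{eqnClaim}
K(s,t)<B(s)+\eta e^{\Lambda t}\qquad\text{on }[0,s_0]\times[t_0,T_*).
\end{equation}
Sending $\eta\to0$, and then $s\to0$, gives $\rho\leq8\pi/b$ and finishes the proof.

Suppose~\eqref{eqnClaim} first fails at $(s_1,t_1)$. Then $0<s_1<s_0$ and $t_1>t_0$. From now on we work at time $t_1$, and put $\eta_1=\eta e^{\Lambda t_1}$ and $k=B'(s_1)=\del_sK(s_1)$. Since $K$ touches a strictly concave function from below, it is not linear on any interval containing $s_1$. Thus $\{\rho=k\}$ is a null set, and $E=\{\rho>k\}$ has measure $s_1$ and realizes the maximum. Because $u=0$ on $\del\Omega$,
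$$\int_E\dv(u\rho)=\int_\Omega\dv\bigl(u(\rho-k)_+\bigr)+k\int_E\dv u=-kK(s_1).$$
The solenoidal part of $u$ has dropped out. Keeping $E$ fixed and using that $t_1$ is the first time of contact, we obtain
\begin{equation}\label{eqnTouch}
\Lambda\eta_1\leq\int_E\del_t\rho\leq-I(k)+B'(s_1)\bigl(B(s_1)+\eta_1\bigr),\qquad I(l)=-\int_{\{\rho>l\}}\lap\rho .
\end{equation}

It remains to bound $I(k)$ from below. Let $\mu(l)=\abs{\{\rho>l\}}$. Both $\mu$ and $I$ are continuous at $k$, and $\mu(l)<s_0$ for $l$ near $k$. Since $\rho$ is constant on $\del\Omega$, for all but one $l$ either $\{\rho>l\}$ or its complement is compactly contained in $\Omega$. By the planar isoperimetric inequality, for such $l$ near $k$ the perimeter of $\{\rho>l\}$ in $\Omega$ is at least $\sqrt{4\pi\mu(l)}$. The coarea formula, the Cauchy-Schwarz inequality and~\eqref{eqnGreen} give
\begin{equation}\label{eqnCoarea}
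\Bigl(\int_{k-\epsilon}^{k+\epsilon}\sqrt{4\pi\mu}\,dl\Bigr)^2
\leq\Bigl(\int_{\{\abs{\rho-k}<\epsilon\}}\abs{\grad\rho}\Bigr)^2
\leq\bigl(\mu(k-\epsilon)-\mu(k+\epsilon)\bigr)\int_{k-\epsilon}^{k+\epsilon}I\,dl .
\end{equation}
For $l$ near $k$ let $K^\sharp(l)=\max_s(K(s)-ls)=\int(\rho-l)_+$, and define $B^\sharp$ in the same way. Then $K^\sharp\leq B^\sharp+\eta_1$, with equality at $k$, and $(B^\sharp)''(k)=1/\abs{B''(s_1)}$. Hence
\begin{align*}
\int_0^\epsilon\bigl(\mu(k-j)-\mu(k+j)\bigr)\,dj&=K^\sharp(k+\epsilon)+K^\sharp(k-\epsilon)-2K^\sharp(k)\\
&\leq\frac{\epsilon^2}{\abs{B''(s_1)}}+o(\epsilon^2).
\end{align*}
So $\mu(k-\epsilon)-\mu(k+\epsilon)\leq2\epsilon/\abs{B''(s_1)}+o(\epsilon)$ along a sequence $\epsilon\to0$. With~\eqref{eqnCoarea} and~\eqref{eqnBarrier} this yields $I(k)\geq4\pi s_1\abs{B''(s_1)}=B(s_1)B'(s_1)$. Now~\eqref{eqnTouch} gives $\Lambda\leq B'(s_1)$, a contradiction.
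\end{proof}

\subsection{The bound on the velocity.}
In contrast to~\cite{IIKPZ}, the term $Z\del_tg$ in~\eqref{eqnV} depends on $v$. We need a bound for it that is linear in $v$, and this is available in $L^{4/3}$. We use Lamberton's theorem~\cite{Lamberton}: if a nonnegative self-adjoint operator $\mathcal A$ generates a contraction semigroup on every $L^q$, then the solution of $\del_tg+\mathcal Ag=F$, $g(0)=0$, satisfies $\norm{\del_tg}_{L^q_{t,x}}\leq C\norm F_{L^q_{t,x}}$ for $1<q<\infty$.

\begin{proof}[Proof of Lemma~\ref{lmaContinue}]
Suppose $T_*<\infty$. Space-time norms below are taken over $(t_0,t)$, and constants do not depend on $t<T_*$. Testing~\eqref{eqnG} with $g$ gives $\frac12\del_t\norm g_{L^2}^2+\norm{\grad g}_{L^2}^2\leq-\frac12\int g^3$, so $\norm{\grad g}_{L^2_{t,x}}\leq C$. By~\eqref{eqnLift}, $z=Zg$ is bounded in $W^{1,4}$. Let
$$Y(t)=1+\sup_{[t_0,t]}\norm v_{L^2}^2+\int_{t_0}^t\norm{\grad v}_{L^2}^2 .$$
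Ladyzhenskaya's inequality gives $\norm u_{L^4_{t,x}}\leq CY^{1/2}$. Applying Lamberton's theorem to $g-g(t_0)$, we find
$$\norm{\del_tg}_{L^{4/3}_{t,x}}\leq C+C\norm u_{L^4_{t,x}}\norm{\grad g}_{L^2_{t,x}}\leq CY^{1/2}.$$
Now test~\eqref{eqnV} with $v$. We have $\norm{Z\del_tg}_{L^2}\leq C\norm{\del_tg}_{L^{4/3}}$, and
$$\abs[\Big]{\int(u\cdot\grad u)\cdot v}=\abs[\Big]{\int(u\cdot\grad z)\cdot v-\frac12\int g\abs v^2}\leq\frac12\norm{\grad v}_{L^2}^2+C\bigl(1+\norm v_{L^2}^2\bigr).$$
Therefore $Y\leq C+CY^{1/2}\norm v_{L^4_tL^2_x}+C\norm v_{L^4_tL^2_x}^2$. This implies $Y(t)^2\leq C+C\int_{t_0}^tY^2$. So $Y$, and with it $\norm u_{L^4_{t,x}}$, is bounded.

Finally, use $\norm{u\cdot\grad b}_{L^2}^2\leq\epsilon\norm b_{H^2}^2+C_\epsilon\norm u_{L^4}^4\norm b_{H^1}^2$. Testing~\eqref{eqnG} with $\mathcal Ag$ and applying Gronwall's lemma bounds $g$ in $L^\infty_tH^1$ and $\del_tg$ in $L^2_{t,x}$. Testing~\eqref{eqnV} with $-P\lap v$ then bounds $v$ in $L^\infty_tH^1$. This contradicts Proposition~\ref{ppnLocal}.
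\end{proof}

\section{Blow-up above the critical divergence}\label{sxnBlowup}

We use the radial mass function, as is customary for the Keller-Segel model~\cite{JaL,Nagai}. The moment argument is localized, so that it allows for the damping and for the negative part of $\rho$.

\begin{proof}[Proof of Theorem~\ref{thmBlowup}]
We will take $u_*$ of the form $a(\abs x)x$. After rescaling, we must solve the determinant system in $\lambda\Omega$ with datum $u_*$ and damping $\alpha\lambda^{-2}$. By uniqueness the solution is $O(d)$-equivariant, so it keeps this form. Let $m(s,t)$ be the integral of $\rho$ over the centered ball of volume $s$. Then $m(0,t)=0$, $\abs m\leq M$ by Lemma~\ref{lmaMass}, and~\eqref{eqnKS} gives
$$\del_tm=c_ds^{2-2/d}\del_s^2m+m\del_sm-\alpha\lambda^{-2}m,\qquad c_2=4\pi,\quad c_3=(36\pi)^{2/3}.$$
Let $w(s)=4(1-s)^3$, and for large $\lambda$ put $Y(t)=\int_0^1mw\,ds\leq M$. Integrating by parts,
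$$Y'=\mathcal G(m)-\alpha\lambda^{-2}Y,\qquad\mathcal G(m)=\int_0^1\Bigl(c_d\bigl(s^{2-2/d}w\bigr)''m-\frac12w'm^2\Bigr)\,ds .$$
On the constant function $M$, the functional $\mathcal G$ equals $2M(M-8\pi)$ if $d=2$, and $2M^2$ if $d=3$. Call this positive number $3\gamma$.

If $\abs{m_n}\leq M$ and $\int m_nw\to M$, then $m_n\to M$ in measure, and so $\mathcal G(m_n)\to3\gamma$. Hence there is $\epsilon>0$ such that $Y\geq M-\epsilon$ implies $\mathcal G(m)\geq2\gamma$. Choose a radial $\rho_*\in C_c^\infty$ with mean zero and mass $M$, whose positive part is concentrated near the origin and whose negative part lies in $\{s>1\}$. We can arrange that $Y(0)>M-\epsilon$. Let $u_*$ be the smooth radial field with $\dv u_*=-\rho_*$. It has compact support.

Once $\alpha\lambda^{-2}M\leq\gamma$, we get $Y'\geq\gamma$ for as long as the solution exists. Since $Y\leq M$, the rescaled solution cannot exist beyond time $\epsilon/\gamma$.
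\end{proof}

\section{An exponentially growing mean flow}\label{sxnMean}

We now turn to Theorem~\ref{thmGrowth}. Call a vector \emph{tangential} if it has only $\theta$ and $z$ components. A \emph{mean flow} is a tangential field $U(r,t)$. Its angular velocity and shear are
$$\omega=U_\theta/r,\qquad S=(r\del_r\omega,\ \del_rU_z).$$
Given a radial velocity $a(r,t)$, define
$$\cD T=\bigl(r^{-2}\del_r(r^2T_\theta),\ r^{-1}\del_r(rT_z)\bigr),\qquad\cM U=\del_tU+a(S+2\omega e_\theta)-\cD S .$$
For $u=ae_r+U$, the expression $\del_tu+u\cdot\grad u-\lap u$ equals $\cM U$ plus a radial gradient.

A tangential vector $e$ is \emph{admissible} for $(\omega,S)$ if
\begin{equation}\label{eqnAdm}
Q:=\abs S^2+2\omega S_\theta>0\qquad\text{and}\qquad e\cdot S>\abs e\sqrt Q .
\end{equation}
This is the cone condition of~\cite{OpenAI,LR} in our notation. It is open, and is unchanged if $e$ or $(\omega,S)$ is multiplied by a positive number. A \emph{bump} is a function $\chi\in C_c^\infty(1,2)$ which is positive on an open interval, zero elsewhere, and satisfies $\abs{\chi^{(i)}}\leq C_{i,\vartheta}\chi^\vartheta$ for all $i$ and all $0<\vartheta<1$.

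\begin{proposition}[Waves with a given stress]\label{ppnWaves}
Let $a,U,e$ be smooth on $[1,2]\times[0,t_1]$, with $U=0$ at $r=1,2$, and let $\chi$ be a bump. Suppose that $\cM U=\cD(\chi^2e)$, and that $e$ is admissible for $U$ on $\operatorname{supp}\chi\times[0,t_1]$. Then for every $N$ and all large $V$ there is a smooth solution $u=ae_r+v$ of the momentum equation in~\eqref{eqnMom}, with $\dv v=0$ and $v|_{\del\Omega}=0$, such that
$$\norm f_{C^N}\leq V^{-N}\qquad\text{and}\qquad\sup_{[0,t_1]}\norm{v-VU}_{L^2}\leq V^{2/3}.$$
\end{proposition}

\begin{lemma}[The mean flow]\label{lmaMean}
There are $a_0\in C_c^\infty(1,2)$, a bump $\chi$, and $t_1,c,M_0>0$ as follows. Let $M\geq M_0$, and let $a$ solve
\begin{equation}\label{eqnHeat}
\del_ta=\del_r\bigl(r^{-1}\del_r(ra)\bigr),\qquad a|_{r=1,2}=0,\qquad a|_{t=0}=Ma_0 .
\end{equation}
Then there are $U,e$ satisfying the hypotheses of Proposition~\ref{ppnWaves}, with $c\leq e^{-Mt}\norm{U(t)}_{L^2}\leq1/c$ on $[0,t_1]$.
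\end{lemma}

We deduce the theorem first. The proposition is proved in Section~\ref{sxnWaves}.

\begin{proof}[Proof of Theorem~\ref{thmGrowth}]
Let $h=\dv(a_0e_r)$, and apply Proposition~\ref{ppnWaves} to the flow of Lemma~\ref{lmaMean}. We have $(I-P)u=ae_r$, and~\eqref{eqnHeat} says that $(I-P)\del_tu=\grad\dv u$. Applying $I-P$ to~\eqref{eqnMom} therefore gives~\eqref{eqnProj}. All the stated bounds hold once $V$ is large.
\end{proof}

The mean flow has a thin source at $r_0=3/2$. The stress accelerates the fluid at the source, at the expense of fluid that has already left it.

\begin{proof}[Proof of Lemma~\ref{lmaMean}]
\emph{Step 1: a model with $\omega=1/2$.}
Let $b(\eta)=C\exp\bigl(-1/(1-(\eta+3^{-1/4})^2)\bigr)$ for $\abs{\eta+3^{-1/4}}<1$, and $b=0$ otherwise. Its support $I$ lies in $(-2,2)$, and $-b'$ attains its maximum only at $0$. Fix $C$ so that $-b'(0)=r_0/2$. Choose a smooth $\zeta\geq0$, supported in the interior of $I$, with $\zeta''(0)>0$ and $\zeta'(\eta)<\zeta'(0)$ for all $\eta<0$. (A narrow translate of $b$, with $0$ on its initial convex part, will do.) Put
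$$\hat e=(-1,\zeta/b),\qquad\hat T=b\hat e,\qquad E(\eta)=\frac{\hat T'(\eta)-\hat T'(0)}\eta .$$
Both components of $E$ are positive for $\eta<0$, while $E(0)=(0,\zeta''(0))$, and $E_\theta<0$ for $\eta>0$. So $E$ is smooth and never zero.

For a small constant $Q>0$, let $\ell(\eta)$ be the positive root of $\ell^2\abs E^2-\ell E_\theta=Q$, and set
$$\hat S=\ell E-e_\theta,\qquad\hat a=\eta/\ell .$$
Then $\abs{\hat S}^2+\hat S_\theta=Q$. As $Q\to0$, the vector $\hat S$ converges uniformly on $I$. Its limit is $-e_\theta$ for $\eta\geq0$, and $E_z(-E_z,E_\theta)/\abs E^2$ for $\eta\leq0$. In both cases the limit has positive inner product with $\hat e$. So we can fix $Q$ such that $\hat e$ is admissible for $(1/2,\hat S)$ on $I$.

\emph{Step 2: an inviscid profile.}
Write $r=r_0+\delta\eta$ with $\delta$ small, and let $J=\{\abs{r-r_0}\leq3\delta\}$. Choose $a_0\in C_c^\infty(1,2)$ equal to $\hat a(\eta)$ on $J$. Let $\chi=\sqrt{b(\eta)}$, which is a bump, and let $T_0=\delta\hat T(\eta)$. We represent mean flows by the pair $y=(rU_\theta,U_z)$, so that $S+2\omega e_\theta=(\del_ry_1/r,\del_ry_2)$. Consider
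\begin{equation}\label{eqnInviscid}
y_0+a_0\del_ry_0=G:=\bigl(r(\cD T_0)_\theta,(\cD T_0)_z\bigr)\qquad\text{on }J .
\end{equation}
The flow $X_s$ of $-a_0$ contracts $J$ exponentially to $r_0$. Thus $y_0=\int_0^\infty e^{-s}G\circ X_s\,ds$ is a smooth solution. It satisfies $y_0(r_0)=G(r_0)$ and
$$\del_ry_0=\frac{G-G(r_0)}{\hat a}-\frac1{\hat a}\int_{r_0}^r\del_ry_0 .$$
The last term is bounded by $C\delta\sup\abs{\del_ry_0}$. Also $G=(r_0\hat T_\theta',\hat T_z')+O(\delta)$ in $C^1$, as a function of $\eta$. Hence, as $\delta\to0$, the flow represented by $y_0$ has $\omega\to1/2$ and $S\to\hat S$ uniformly on $J$. Fix $\delta$ so that $\hat e$ is admissible for this flow on $\operatorname{supp}\chi$. Extend $y_0$ to a function in $C_c^\infty(1,2)$.

\emph{Step 3: viscosity and the decay of the source.}
Write $a=M\tilde a$. Then $\tilde a$ does not depend on $M$, and $\tilde a=a_0+O(t)$ in $C^1$. Let $y$ solve
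$$\mathcal P_0y:=M^{-1}\bigl(\del_ty-\del_r^2y\pm r^{-1}\del_ry\bigr)+y+\tilde a\del_ry=G,\qquad y|_{r=1,2}=0,\qquad y|_{t=0}=y_0,$$
with the sign $+$ for $y_1$ and $-$ for $y_2$. Then $U=e^{Mt}(y_1/r,y_2)$ and $e=\delta Me^{Mt}\hat e$ are smooth and satisfy $\cM U=\cD(\chi^2e)$. By the maximum principle $\abs y\leq C$, uniformly in $M$. It remains to show that $w=y-y_0$ is small in $C^1(\operatorname{supp}\chi)$ when $t_1$ and $1/M$ are small. This gives both admissibility and the lower bound on $U$.

Differentiating in $r$ gives $\del_r\mathcal P_0w=\mathcal P_1\del_rw$, where $\mathcal P_1=\mathcal P_0+\del_r\tilde a\mp M^{-1}r^{-2}$. By~\eqref{eqnInviscid}, both $\mathcal P_0w$ and $\mathcal P_1\del_rw$ are $O(t_1+1/M)$ on $J\times[0,t_1]$. We have $w=0$ at $t=0$ and $\abs w\leq C$. The interior gradient estimate, in the variables $(Mr,M^2t)$, gives $\abs{\del_rw}\leq CM$ on $J$. Consider the positive functions
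$$\psi=\frac{r-r_0}{a_0},\qquad B=M\,\frac{\cosh\sqrt M(r-r_0)}{\cosh3\delta\sqrt M}.$$
Then $\mathcal P_01=1$, and $\mathcal P_1\psi=\psi+1+O(t_1+1/M)\geq\frac12$. For $i=0,1$,
$$\mathcal P_iB\geq\bigl(\sqrt M\,\tilde a\tanh\sqrt M(r-r_0)-C\bigr)B\geq-1/M\qquad\text{on }J .$$
Indeed, the bracket is positive for $\abs{r-r_0}\geq\delta$, and $B\leq2Me^{-2\delta\sqrt M}$ elsewhere. The comparison principle on $J$ now gives
$$\abs w+\abs{\del_rw}\leq C(t_1+1/M)+CB .$$
Since $B\leq2Me^{-\delta\sqrt M}$ on $\operatorname{supp}\chi$, the proof is complete.
\end{proof}

\section{Construction of the waves}\label{sxnWaves}

It remains to prove Proposition~\ref{ppnWaves}. Each pulse below grows from a negligible seed, is tilted by the shear, and is then removed by viscosity. The mean flow depends only on $r$ and $t$. This lets us run the pulses one at a time, so that different pulses never interact.

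\subsection{The pulses.}
Let $\epsilon=V^{-1/2}$. Take a smooth partition $\sum\varphi^2=1$ in $r$, made of equally spaced translates of one function, scaled to width $(\log V)^{-4}$. Keep the $n$ functions whose supports, called \emph{cells}, meet $\operatorname{supp}\chi$. Choose $L\in[(\log V)^2,2(\log V)^2]$ so that $[0,t_1]$ divides into \emph{blocks} of length $4nL/V$. Divide each block into $2n$ \emph{slots}, one for each cell and each sign $\pm$. On a slot we use the time $\tau\in[-L,L]$, with $\del_t=V\del_\tau$. We write $F\lesssim G$ if $\abs F\leq CL^CG$, with $C$ independent of $V$ and of the slot.

Fix a slot. Let $t_*$ be the start of its block, and $r_*$ a fixed point of its cell lying in $\operatorname{supp}\chi$. At $(r_*,t_*)$ define
$$\bt_*=\frac S{\abs S},\qquad\beta_1=-\frac{2\omega S_\theta}{\abs S},\qquad\beta_2=\frac Q{\abs S},$$
and let $\bn_*$ be a unit tangential vector orthogonal to $\bt_*$. Then $\beta_1+\beta_2=\abs S$. Condition~\eqref{eqnAdm} says that $\beta_1,\beta_2>0$ and $\sqrt{\beta_2}\,\abs{e\cdot\bn_*}<\sqrt{\beta_1}\,e\cdot\bt_*$. By compactness we can fix a large $s_*$ such that $e(r_*,t_*)$ lies, uniformly, in the interior of the cone spanned by
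\begin{equation}\label{eqnTpm}
T_\pm=\sqrt{\beta_2(1+s_*^2)/\beta_1}\;\bt_*\pm s_*\bn_* .
\end{equation}
Put
$$\sigma(s)=\sqrt{\frac{\beta_1\beta_2}{1+s^2}},\qquad\kappa^2=\frac{\sigma(s_*)}{1+s_*^2},\qquad s_0(\tau)=\pm s_*\Bigl(1+\frac\tau{2L}\Bigr),$$
and let $\gamma=\sigma(s_0)-\kappa^2(1+s_0^2)$ and $g(\tau)=\exp\int_0^\tau\gamma$. Since $\gamma(0)=0$ and $\gamma'$ is comparable to $-1/L$,
\begin{equation}\label{eqnGauss}
e^{-C\tau^2/L}\leq g(\tau)\leq e^{-c\tau^2/L}.
\end{equation}

Choose integers $k_1,k_2$ so that the tangential vector $\xi(r)=(k_1/r,k_2)$ satisfies
$$\xi(r_*)=\kappa\sqrt V\Bigl(\bn_*\mp\frac{s_*}{2L\abs S}\bt_*\Bigr)+O(1),$$
and define the phase
$$\Phi=k_1\theta+k_2z\pm s_*\kappa\sqrt V\,r-\tau\,\xi(r)\cdot U(r,t_*).$$
From now on $\omega$ and $S$ are evaluated at $(r,t_*)$. Let $\bn=\xi/\abs\xi$, and let $\bt$ be the unit tangential vector orthogonal to $\bn$ that is close to $\bt_*$. Since $\del_r(\xi\cdot U)=\xi\cdot S$ and the cell has width $O(L^{-2})$, on the cell we have
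\begin{equation}\label{eqnPhase}
\grad\Phi=\abs\xi(se_r+\bn),\qquad\del_\tau s=-\bn\cdot S,\qquad s=s_0(\tau)+O(1/L).
\end{equation}

We use three classes of smooth fields, indexed by an integer order $m$. The bounds are required for all $i,l\geq0$, and refer to cylindrical components.
\begin{itemize}
\item $\cW^m$ consists of real fields equal on each slot to $\sum_{0<\abs j\leq j_0}w_j(r,\tau)e^{\mathrm ij\Phi}$, with $j_0$ independent of $V$. Each $w_j$ is supported in the cell and in $\abs\tau<L$, and $\del_r^i\del_\tau^lw_j\lesssim\epsilon^m\chi^\vartheta g$ for all $0<\vartheta<1$.
\item $\cT^m$ consists of tangential fields $T(r,t)$ with $\del_r^i\del_\tau^lT\lesssim\epsilon^m\chi^\vartheta$ for all $0<\vartheta<2$.
\item $\cU^m$ consists of mean flows $U'\lesssim\epsilon^m$ that vanish at $r=1,2$, and satisfy $\del_r^i\del_\tau^lU'\lesssim\epsilon^m$ on $\operatorname{supp}\chi$.
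\end{itemize}
A field is \emph{negligible} if each of its derivatives is $O(V^{-N})$ for every $N$. By~\eqref{eqnGauss}, elements of $\cW^m$ supported in $\abs\tau\geq L/2$ are negligible. We write $R\equiv R'$ if $R-R'$ is a gradient plus a negligible field.

Let $\av\cdot$ be the average in $(\theta,z)$, and let $\cS(w)=-\av{w_r(w_\theta,w_z)}$ be the Reynolds stress. For divergence free $w$, the tangential part of $\av{w\cdot\grad w}$ is $-\cD\cS(w)$. If $w\in\cW^m$ is divergence free, then
$$\mathrm ij\,w_j\cdot\grad\Phi=-r^{-1}\del_r\bigl(r(w_j)_r\bigr).$$
So differentiating the phase along $w$ loses no power of $\epsilon$. Consequently, for such $w$, for $w'\in\cW^{m'}$ and for $U'\in\cU^{m'}$,
\begin{equation}\label{eqnProducts}
\begin{gathered}
w\cdot\grad w'-\av{w\cdot\grad w'}\in\cW^{m+m'},\qquad\av{w_r(w'_\theta,w'_z)}\in\cT^{m+m'},\\
U'\cdot\grad w+w\cdot\grad U'\in\cW^{m+m'-1}.
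\end{gathered}
\end{equation}

\subsection{The linearized equations.}
Let $\bar u=ae_r+VU$ and $\cL w=\del_tw+\bar u\cdot\grad w+w\cdot\grad\bar u-\lap w$.

\begin{lemma}\label{lmaLinear}
Let $V$ be large.
\begin{enumerate}
\item For $R\in\cW^{m-2}$ there is a divergence free $w\in\cW^m$ with $\cL w+R\equiv R'\in\cW^{m-1}$.
\item On each slot let $A(r)$ be real and supported in the cell, with $\del_r^iA\lesssim\epsilon^m\chi^\vartheta$ for all $i$ and all $0<\vartheta<1$. There is a divergence free $w[A]\in\cW^m$, linear in $A$, with $\cL w[A]\equiv R'\in\cW^{m-1}$ and
\begin{equation}\label{eqnStress}
V\int_{\text{slot}}\cS(w[A])\,dt=A^2H_\pm(r).
\end{equation}
Here $H_\pm$ does not depend on $A$, $\del_r^iH_\pm\lesssim1$, and $H_\pm=c_\pm(r)\bigl(T_\pm+O(L^{-1/2})\bigr)$ with $c_\pm$ comparable to $\sqrt L$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a block $V(U(\cdot,t)-U(\cdot,t_*))\lesssim1$, and so $\del_t\Phi+\bar u\cdot\grad\Phi\lesssim\epsilon^{-1}$. Apart from $j^2\abs{\grad\Phi}^2w_j$, the terms in $-\lap w$ lose at most a factor $\epsilon^{-1}$. Thus for $w\in\cW^m$, and up to an element of $\cW^{m-1}$, the amplitudes of $\cL w$ are $V(\del_\tau+K+d)w_j$, where
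$$Kb=-2\omega b_\theta e_r+b_r(S+2\omega e_\theta),\qquad d=j^2\abs{\grad\Phi}^2/V .$$
A vector orthogonal to $\grad\Phi$ has the form $b=xe_r-y\bt-sx\bn$. Put $X=(1+s^2)x$. Take inner products with $e_r-s\bn$ and $\bt$, and use~\eqref{eqnPhase}. We find that $(\del_\tau+K+d)b-F$ is parallel to $\grad\Phi$ exactly when
\begin{equation}\label{eqnODE}
\begin{aligned}
\del_\tau X&=-2\omega\bt_\theta\,y-dX+(e_r-s\bn)\cdot F,\\
\del_\tau y&=\frac{\bt\cdot S+2\omega\bt_\theta}{1+s^2}X-dy-\bt\cdot F .
\end{aligned}
\end{equation}
Here $-2\omega\bt_\theta=\beta_1+O(1/L)$ and $\bt\cdot S+2\omega\bt_\theta=\beta_2+O(1/L)$. In the variables
$$Z_{1,2}=X\pm y\sqrt{\beta_1(1+s_0^2)/\beta_2},$$
the matrix of~\eqref{eqnODE} for $j=1$ is $\operatorname{diag}(\gamma,\gamma-2\sigma(s_0))+O(1/L)$. Other values of $j$ only increase the scalar $d$. So the propagator from $\tau'$ to $\tau\geq\tau'$ has norm at most $Cg(\tau)/g(\tau')$. All derivatives of the coefficients are $\lesssim1$. By Duhamel's formula, bounds with weight $g$ on the data and their derivatives pass to the solution, pointwise in $r$, with a loss of powers of $L$.

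Let $\psi$ be a smooth function of $\tau/L$, equal to $1$ for $\abs\tau\leq L/2$ and supported in $\abs\tau<L$. Given a solution $b$ of~\eqref{eqnODE} of order $m$, define
\begin{equation}\label{eqnAmp}
w_j=\psi b+\frac{\mathrm i}{j\abs\xi r}\del_r(r\psi x)\,\bn .
\end{equation}
Then $w_je^{\mathrm ij\Phi}$ is divergence free. The second term has order $m+1$, so it contributes to $\cL w$ at order $m-1$. The error from the cutoff is negligible. The remaining discrepancy is $\pi_je^{\mathrm ij\Phi}\grad\Phi$, with $\pi_j$ of order $m-1$. It equals $\grad(\pi_je^{\mathrm ij\Phi}/\mathrm ij)$ up to a term of order $m-1$. Taking $F=-R_j/V$, with zero data at $\tau=-L$, proves (1).

For (2), take $j=1$ and $F=0$, and let $b$ be the real solution with $Z_1=g$ and $Z_2=0$ at $\tau=-L$. The ratio $q=Z_2/Z_1$ satisfies $\del_\tau q=-2\sigma q+O(1/L)(1+q^2)$, so $q=O(1/L)$. Hence $x$ is comparable to $g$, and
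$$y/x=\sqrt{\beta_2(1+s_0^2)/\beta_1}+O(1/L).$$
Apply~\eqref{eqnAmp} to $Ab$, and let $w[A]=2\operatorname{Re}(w_1e^{\mathrm i\Phi})$. The second term in~\eqref{eqnAmp} is now imaginary and does not contribute to the stress. So~\eqref{eqnStress} holds with
$$H_\pm=2\int\psi^2(xy\,\bt+sx^2\bn)\,d\tau .$$
Since $s_0=\pm s_*+O(\abs\tau/L)$, the stated form of $H_\pm$ follows from~\eqref{eqnGauss} and~\eqref{eqnTpm}.
\end{proof}

A stress that averages to zero on every block moves the mean flow very little.

\begin{lemma}\label{lmaOsc}
If $E\in\cT^m$ has zero time integral over every block, then there is $U'\in\cU^{m+2}$ with $\cM U'=-\cD E$.
\end{lemma}
\begin{proof}
Blocks have length $\lesssim\epsilon^2$, so $\tilde E=\int_0^tE\,dt\in\cT^{m+2}$. Let $U'=-\cD\tilde E+U''$, where $U''$ solves $\cM U''=(\cM-\del_t)\cD\tilde E$ with zero initial and boundary data. The right side lies in $\cT^{m+2}$. It vanishes near the walls, so $U''$ is smooth. The maximum principle for $(rU''_\theta,U''_z)$ gives $U''\lesssim\epsilon^{m+2}$. The operator $\cM$ does not depend on $V$. So local energy estimates bound the $r$-derivatives of $U''$ on $\operatorname{supp}\chi$, using only $r$-derivatives of the right side. The equation then bounds the $\tau$-derivatives.
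\end{proof}

\subsection{The iteration.}
\begin{proof}[Proof of Proposition~\ref{ppnWaves}]
Let $u=\bar u+U'+w$, with $U'$ a mean flow and $w\in\cW^{-1}$ divergence free. Up to a radial gradient, $\del_tu+u\cdot\grad u-\lap u$ is the sum of
\begin{align*}
R_{\rm mean}&=\cM U'+\cD\bigl(V\chi^2e-\cS(w)\bigr),\\
R_{\rm wave}&=\cL w+U'\cdot\grad w+w\cdot\grad U'+w\cdot\grad w-\av{w\cdot\grad w}.
\end{align*}

We first choose the leading waves. On a given cell and block, $e=e(r_*,t_*)+o(1)$. By the choice of $s_*$ and Lemma~\ref{lmaLinear},
$$V\int_{\text{block}}e\,dt=h_+H_++h_-H_-,\qquad h_\pm>0,$$
where $h_\pm$, $1/h_\pm$ and their derivatives are $\lesssim1$. Let $A_\pm=\varphi\chi\sqrt{Vh_\pm}$ and $w_0=w[A]\in\cW^{-1}$. By~\eqref{eqnStress} and $\sum\varphi^2=1$, the field $V\chi^2e-\cS(w_0)\in\cT^{-2}$ has zero integral over every block.

We claim that for every $m\geq0$ there are $U'\in\cU^0$ and a divergence free $w\in w_0+\cW^0$ such that
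\begin{equation}\label{eqnStage}
R_{\rm wave}\equiv R\in\cW^{m-2},\qquad R_{\rm mean}=\cD E,\quad E\in\cT^{m-1}.
\end{equation}
For $m=0$, take $w=w_0$, and use Lemma~\ref{lmaOsc} to find $U'\in\cU^0$ with $R_{\rm mean}=0$. The bound on $R_{\rm wave}$ follows from Lemma~\ref{lmaLinear} and~\eqref{eqnProducts}. To pass from $m$ to $m+1$ we make three corrections.

First add to $w$ the field in $\cW^m$ given by Lemma~\ref{lmaLinear}(1). By~\eqref{eqnProducts}, the new wave residual has order $m-1$. The new $E$ is still in $\cT^{m-1}$.

Next, on each cell and block write $V\int_{\text{block}}E\,dt=d_+H_++d_-H_-$, and put
$$A'_\pm=\frac{\varphi\,d_\pm}{2\chi\sqrt{Vh_\pm}}.$$
We have $\del_r^id_\pm\lesssim\epsilon^{m-1}\chi^\vartheta$ for all $0<\vartheta<2$, and $\chi$ is a bump. So $A'$ satisfies the hypothesis of Lemma~\ref{lmaLinear}(2) at order $m$. Add $w[A']$ to $w$. The wave residual remains of order $m-1$. Up to an element of $\cT^m$, the stress changes by the cross term between $w_0$ and $w[A']$. By~\eqref{eqnStress}, the integral of this term over a block is
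$$V^{-1}\sum_{\text{cells},\,\pm}2A_\pm A'_\pm H_\pm=\int_{\text{block}}E\,dt .$$
Hence the new $E$ is $E_0+E_1$, where $E_1\in\cT^m$, and $E_0\in\cT^{m-1}$ has zero integral over every block.

Finally, remove $E_0$ using Lemma~\ref{lmaOsc}. This adds an element of $\cU^{m+1}$ to $U'$. By~\eqref{eqnProducts}, it changes the wave residual by an element of $\cW^{m-1}$. This proves~\eqref{eqnStage} for $m+1$.

Now let $f$ be the sum of $R$, $\cD E$ and the negligible terms, and absorb the gradients in $p$. Each space or time derivative costs a factor $\lesssim V$. So $\norm f_{C^N}\lesssim V^N\epsilon^{m-2}$, and taking $m=4N+3$ gives $\norm f_{C^N}\leq V^{-N}$ for large $V$. The field $v=VU+U'+w$ is divergence free and vanishes on $\del\Omega$, and $v-VU\lesssim V^{1/2}$. This completes the proof.
\end{proof}

\end{document}
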